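\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rs}{r_{\mathrm{sum}}}
\newcommand{\Cs}{C_{\mathrm{sum}}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title{Interference Alignment Beyond Linear Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almost every time invariant linear $K$-user Gaussian interference channel has $K/2$ degrees of freedom (DOF). We ask which channels keep this property when the outputs are polynomial functions of the inputs. Set aside the channels in which, after a change of coordinates, all interference is linear and some receiver is entirely linear. For every other fully connected channel we prove a dichotomy. Either the interference has a symmetry, called a \emph{mirror}, and two-symbol alignment attains $K/2$ DOF within a constant gap, or the DOF fall short of $K/2$ by a constant that depends only on $K$ and the degree. The converse holds for all codes and all block lengths. In particular, generic quadratic distortion of the links, however weak, costs a fixed fraction of the DOF, while at least $K/4$ survive. The proof extracts a ring with an involution from a near-optimal code and turns the involution into a mirror.
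\end{abstract}

\begin{IEEEkeywords}
Interference channels, interference alignment, nonlinear channels, sum-product theory.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{I}{nterference} alignment \cite{mmk,cj} lets each of $K$ users keep half of the interference-free rate at high power. Cadambe and Jafar \cite{cj} proved this for time varying gains. Motahari, Oveis-Gharan, Maddah-Ali and Khandani \cite{real,realj} removed the need for variation: their real interference alignment achieves $K/2$ degrees of freedom (DOF) for almost all constant gains. Later work showed that rational gains give fewer DOF \cite{eo}, expressed the DOF through information dimension \cite{wsv}, and gave conditions for $K/2$ \cite{sb,gul}.

How much of this is a property of interference, and how much is a property of the model? It is known that $K/2$ requires precise channel knowledge \cite{dj}. The results above also assume exact linearity, and much less is known about that assumption. Alignment schemes exist for some nonlinear deterministic channels \cite{jv}, but we know of no converse that isolates the cost of nonlinearity. This paper determines which nonlinear polynomial channels have $K/2$ DOF, apart from one essentially linear class.

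The channel is
\begin{equation}\label{model}
y_i=F_i(x_1,\dots,x_K)+P^{-1/2}z_i,\qquad x_j\in[0,1],
\end{equation}
where the $F_i$ are real polynomials known to all nodes and the $z_i$ are standard Gaussian. The \emph{gains} are the functions $h_{ij}=\partial F_i/\partial x_j$. We always assume that the channel is \emph{fully connected}, meaning that no gain has a zero in $[0,1]^K$. We write $\Cs$ for the sum capacity and $\rs=\limsup_{P\to\infty}\Cs/(\frac12\log P)$ for the DOF.

\begin{definition}
The channel is \emph{flat} if there are rational functions $a_j(x_j)$, without zeros or poles in $[0,1]$, such that $(h_{ij}/a_j)/(h_{ik}/a_k)$ is constant for all distinct $i,j,k$. It is \emph{partly linear} if, in addition, $(h_{ii}/a_i)/(h_{ij}/a_j)$ is constant for some $i\ne j$.
\end{definition}

In the coordinates $\int a_j\,dx_j$, each receiver of a flat channel sees its interferers through a single linear form. In a partly linear channel, some $F_i$ is a function of a single linear form in all $K$ coordinates.

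\begin{definition}
A \emph{mirror} consists of analytic maps $\sigma_j:I_j\to(0,1)$, defined on open intervals $I_j\subset(0,1)$ and with nonvanishing derivatives, that have the following property. Put $\sigma x=(\sigma_j(x_j))_j$ and
\begin{equation}\label{nu}
\nu_{ij}(x)=\frac{h_{ij}(\sigma x)\,\sigma_j'(x_j)}{h_{ij}(x)}.
\end{equation}
Then, for every $i$ and every $x\in\prod_j I_j$, the numbers $\nu_{ij}(x)$ with $j\ne i$ have a common value $\nu_i(x)$, and $\nu_{ii}(x)\neq\nu_i(x)$.
\end{definition}

\begin{theorem}\label{main}
For $K\ge3$ and $D\ge1$ there is $c(K,D)>0$ with the following property. Consider a channel (\ref{model}) of degree at most $D$ that is not partly linear.
\begin{enumerate}
\item If it has a mirror, then $\Cs=\frac K4\log P+O(1)$.
\item If it has no mirror, then $\rs\le\frac K2-c(K,D)$.
\end{enumerate}
\end{theorem}

So outside the partly linear class, whenever any code reaches $K/2$ DOF, alignment over two symbols already does so. Mirrors are rare, and the almost-everywhere statement of \cite{real} is therefore reversed as soon as quadratic terms are allowed.

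\begin{theorem}\label{quad}
Let $K\ge3$.
\begin{enumerate}
\item Almost every fully connected channel of degree two has $\frac K4\le\rs\le\frac K2-c(K,2)$.
\item There is an absolute constant $c_0>0$ such that almost every fully connected channel of the form $F_i=\sum_j(f_{ij}x_j+g_{ij}x_j^2)$ has $\frac K4\le\rs\le(\frac12-c_0)K$.
\end{enumerate}
\end{theorem}

The constants do not depend on the size of the quadratic terms.

\begin{remark}
The constant $c(K,D)$ comes from a compactness argument, and we obtain no numerical value for it. We do not determine the exact DOF of a channel without a mirror. Nor do we classify partly linear channels. They include the linear ones, also when composed with a nonlinearity at each transmitter and each receiver, and their DOF depend on the arithmetic of the gains \cite{real,eo}.
\end{remark}

The closest mathematical results are the theorems of Elekes and R\'onyai \cite{er} and of Elekes and Szab\'o \cite{es}, and the discretized version of Raz and Zahl \cite{rz}. They say that a function of two variables expands sets of numbers unless it is a disguised addition. These theorems, and Bourgain's ring theorem \cite{bourgain}, concern scalars. A converse must treat codewords of unbounded length with a loss proportional to the length, and there the conclusion changes: Section~\ref{sec2} gives channels that are not flat and still align perfectly.

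We borrow several ideas. Sumset inequalities were first used for converses of this kind in \cite{eo}, and we use their entropy forms \cite{madiman,tao,gmt}. Writing a number as a ratio of differences by the pigeonhole principle is a device of sum-product theory \cite{bkt}. Passing to a limit in which all error terms vanish follows \cite{hrush,bb}. The mirror scheme is a relative of ergodic alignment \cite{ergodic}, in which the transmitters produce the second channel state themselves.

\section{Alignment in Nonlinear Channels}\label{sec2}
The argument has three ingredients.
\begin{enumerate}
\item The coarse parts of the inputs set the gains met by the fine parts. In a near-optimal code, the fine parts must therefore be almost invariant under many multipliers.
\item These multipliers form a ring that fills half of the signal space. The ring is the fixed ring of an involution.
\item The involution respects the real numbers and their order, so it yields a mirror.
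\end{enumerate}
We first show what a mirror does, and then work through three examples. Put $\delta=P^{-1/2}$ and $L=\log(1/\delta)$. For distinct $i,j,k$ define the normalized direct gain
\begin{equation}\label{G}
G_i=\frac{h_{ii}h_{kj}}{h_{ij}h_{ki}},
\end{equation}
where any choice of $j,k$ will do. If $\nu_{ki}=\nu_{kj}$, then (\ref{nu}) gives
\begin{equation}\label{sep}
\nu_{ii}(x)/\nu_{ij}(x)=G_i(\sigma x)/G_i(x).
\end{equation}

\begin{lemma}\label{ach}
A channel with a mirror has $\Cs\ge\frac K2L-O(1)$. A flat channel has a mirror if it is not partly linear.
\end{lemma}
\begin{IEEEproof}
User $j$ sends $x_j$ and then $\sigma_j(x_j)$. We have
\[
d(F_i\circ\sigma)=\nu_i\,dF_i+(\nu_{ii}-\nu_i)h_{ii}\,dx_i .
\]
So the map $(F_i,F_i\circ\sigma)$ has rank two, and $dx_i$ lies in the span of its differentials. By the rank theorem, on a small box $x_i$ is a Lipschitz function of these two outputs. With independent inputs uniform on that box, receiver $i$ estimates $x_i$ with mean square error $O(\delta^2)$. Each user thus achieves the rate $L-O(1)$ per two channel uses.

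Now let the channel be flat and not partly linear. Then no $G_i$ is constant. Choose $x,\tilde x\in(0,1)^K$ with $G_i(x)\ne G_i(\tilde x)$ for all $i$, and solve $a_j(\sigma_j)\sigma_j'=a_j$ with $\sigma_j(x_j)=\tilde x_j$. Flatness gives $\nu_{ij}=\nu_{ik}$ for $j,k\ne i$, and (\ref{sep}) gives $\nu_{ii}\ne\nu_i$ near $x$.
\end{IEEEproof}

Our first example has a mirror. Let
\[
F_i=x_i+\sum_{j,k\ne i}c_{ijk}(1+x_j)(1+x_k),\qquad c_{ijk}>0 .
\]
For generic coefficients this channel is not flat. Define $\sigma_j$ on $(0,\frac12)$ by $1+\sigma_j(x)=\frac54(1+x)$. Then
\[
F_i(\sigma x)-\tfrac{25}{16}F_i(x)=\tfrac14-\tfrac5{16}x_i,
\]
and all interference cancels.

The second example is $F_i=\sum_j\phi_{ij}(x_j)$ with $\phi_{ij}(x)=f_{ij}x+g_{ij}x^2$. Take $K=3$. Suppose that $g_{ij}\ne0$ for $i\ne j$, and that the two cross links of each user have different critical points. Then the channel is not flat. Suppose that it has a mirror. Since $\nu_{ij}$ depends only on $x_j$, each $\nu_i$ is constant, and $\phi_{ij}\circ\sigma_j-\nu_i\phi_{ij}$ is constant for both $i\ne j$. Both $x$ and $x^2$ are linear combinations of these two $\phi_{ij}$. So $\sigma_j$ and $\sigma_j^2$ are polynomials of degree at most two, and $\sigma_j$ is affine. It fixes the two critical points, so it is the identity. This contradicts $\nu_{ii}\ne\nu_i$.

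The third example is a generic channel of degree two, with any $K\ge3$. Each cross gain is an affine function $a\cdot x+a_0$. For almost all coefficients, every entry of every such $a$ is nonzero, no two cross gains are proportional, and the vectors $(a,a_0)$ span $\bbR^{K+1}$. Then $h_{ij}/h_{ik}$ is a nonconstant M\"obius function of $x_i$, so the channel is not flat. Suppose that it has a mirror. Varying only $x_i$ in $\nu_{ij}=\nu_{ik}$ shows that $\sigma_i$ is a M\"obius map. Hence
\[
h_{ij}(\sigma x)\,\sigma_j'(x_j)\,h_{ik}(x)=h_{ik}(\sigma x)\,\sigma_k'(x_k)\,h_{ij}(x)
\]
is an identity of rational functions, and $h_{ij}\circ\sigma$ vanishes on the hyperplane $h_{ij}=0$. Differentiating along this hyperplane gives $\sigma_m'(x_m)=\sigma_l'(x_l)$ for all $m\ne l$, where $x_m,x_l$ vary independently. So $\sigma x=\alpha x+\beta$ with a scalar $\alpha$, and $a\cdot\beta+(1-\alpha)a_0=0$ for every cross gain. Therefore $\sigma$ is the identity, again a contradiction.

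\begin{IEEEproof}[Proof of Theorem \ref{quad} from Theorem \ref{main}]
The third example gives the upper bound in 1). For 2), give any three receivers the inputs of the other $K-3$ users, which they subtract. By the second example, the three users have at most $\frac32-c(3,2)$ DOF. Averaging over triples gives the claim with $c_0=c(3,2)/3$.

For the lower bounds, send $x=\delta^{1/2}x'$ with $x'\in[0,1]^K$. Then $F(x)=F(0)+\delta^{1/2}Hx'+O(\delta)$, where $H=(h_{ij}(0))$. A perturbation of size $O(\delta)$ changes each $I(x_i;y_i)$ by $O(1)$, as one sees by rounding the noiseless outputs to multiples of $\delta$. This leaves the linear channel $H$ with noise amplitude $\delta^{1/2}$. For almost every $H$, the independent bounded constellations of \cite{real,realj} achieve the sum rate $(\frac K2-o(1))\log\delta^{-1/2}$ on it. Hence $\rs\ge K/4$.
\end{IEEEproof}

\section{Proof of the Main Theorem}

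\subsection{System Model}
The users have independent messages, user $j$ sends a codeword $X_j\in[0,1]^N$, and the average error probability must tend to zero. Operations on vectors are performed coordinate by coordinate. We write $X=(X_1,\dots,X_K)$, and $X_{-j}$ for $X$ without $X_j$.

Round the inputs down to multiples of $\delta$, and keep the names $X_j$. Put $V_i=F_i(X)$, and let $[V_i]$ be its rounding to multiples of $\delta$. The true output differs from $[V_i]$ by $O(\delta)$ per coordinate in mean square. So, by Fano's inequality, $N$ times the rate of user $i$ is at most $I(X_i;[V_i])+O(N)$. Because $|h_{ij}|$ is bounded below, $[V_i]$ and $X_{-j}$ determine $X_j$ up to $O(N)$ bits. Hence, for $j\neq i$,
\begin{equation}\label{pair}
\begin{split}
I(X_i;[V_i])&\le H([V_i])-H([V_i]\,|\,X_{-j})\\
&\le NL-H(X_j)+O(N).
\end{split}
\end{equation}
Also $I(X_j;[V_j])\le H(X_j)$. Summing over pairs gives $\Cs\le\frac K2L+O(1)$. With Lemma~\ref{ach}, this proves part 1) of Theorem~\ref{main}.

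Suppose that part 2) is false. By Lemma~\ref{ach}, there are channels $F^{(n)}$ of degree at most $D$, none flat and none with a mirror, whose DOF tend to $K/2$. We shall construct a mirror for one of them.

Fix a nonprincipal ultrafilter on the indices $n$. All limits are taken along it, and $n$ is dropped from the notation. The coefficients of $F$ generate a countable subfield $\bbF$ of the ultrapower $\bbR^*$. Choose $\delta=\delta_n\to0$, $N=N_n$ and independent inputs such that
\begin{equation}\label{opt}
\lim\frac1{NL}\sum_i I(X_i;[V_i])=\frac K2 .
\end{equation}
We may take $\delta_n$ as small as we wish. So we can arrange that the terms $O(N)$ above are $o(NL)$, that $|h_{ij}|=\delta^{o(1)}$ uniformly on the cube, and that every nonzero element of $\bbF$ has absolute value $\delta^{o(1)}$.

\subsection{Dimension}
A \emph{vector} is a sequence of random elements of $\bbR^{N_n}$. We enlarge the probability space whenever copies are needed. The symbol $\Pr$ refers to the outcome together with a uniformly random coordinate $t$.

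A \emph{level} $p$ is a vector with entries in $[0,1]$, and $|p|=\lim\mathbb{E}\,p_t$. We round its entries to multiples of $1/L$, which changes $\delta^{p_t}$ by a bounded factor. A level then has entropy $o(NL)$, and we always condition on it silently. Write $\xi\equiv\eta\md p$ if
\[
\Pr\{|\xi_t-\eta_t|>\delta^{p_t-\epsilon}\}\to0\quad\text{for every }\epsilon>0 .
\]
The vector $\xi$ is \emph{moderate} if $\xi\equiv0\md0$. It is a \emph{unit} if both $\xi$ and $1/\xi$ are moderate. Modulo $p$, the moderate vectors form a commutative ring.

Let $[\xi]_p$ be $\xi$ clipped to $[-1/\delta,1/\delta]$ and rounded down to multiples of $\delta^{p}$. The \emph{dimension} of $\xi$ at level $p$ is
\[
d_p(\xi\,|\,\Omega)=\lim\frac{H([\xi]_p\,|\,\Omega)}{NL}.
\]
We write $\iota$ for mutual information normalized in the same way, and we say that $\Omega$ \emph{determines} $\xi$ if this dimension is zero. For moderate $\xi$ and $q\le p$,
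\[
d_p(\xi)\le|p|,\qquad d_p(\xi\,|\,[\xi]_q)\le|p|-|q| .
\]
Congruent vectors determine each other at level $p$: list the exceptional coordinates, spend $O(L)$ bits on each of them, and spend $O(\epsilon L)$ bits on each of the others. Thus Shannon's inequalities apply to moderate vectors exactly as to random elements of a ring. In particular, at a fixed level and under a fixed conditioning,
\begin{align}
d(A+B+C)+d(A)&\le d(A+B)+d(A+C),\label{S1}\\
d(A-B)+d(C)&\le d(A-C)+d(B-C).\label{S2}
\end{align}
In (\ref{S1}) the three vectors are independent. In (\ref{S2}) it is enough that $C$ is independent of the pair $(A,B)$. Each is one application of submodularity \cite{madiman,gmt}.

For independent $A,B$, say that $A$ \emph{absorbs} $B$, and write $A\succeq B$, if $d(A+B)=d(A)$. Equivalently, $\iota(B;A+B)=0$. Write $A\sim B$ if each absorbs the other. By (\ref{S1}), absorption is transitive, and $A\succeq B$ implies $d(B+C)\le d(A+C)$ for independent $C$. By data processing, $A\succeq B$ implies $\xi A\succeq\xi B$ for every moderate $\xi$ on which we condition.

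\subsection{Consequences of Optimality}
By (\ref{opt}), the inequalities in and after (\ref{pair}) become equalities in the limit. As $K\ge3$, each user has the share $\frac12$. So, for $j\neq i$,
\begin{equation}\label{tight}
\begin{gathered}
d_1(V_i)=1,\quad d_1(X_j)=\tfrac12,\quad d_1(X_i\,|\,[V_i]_1)=0,\\
\iota(X_{-j};[V_i]_1\,|\,X_i)=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{spread}
Let $\iota(X;\Omega)=0$ and let $q$ be any level. For all $i\neq j$, the three numbers
\[
d_q(X_j\,|\,\Omega),\quad d_q(V_i\,|\,X_i,\Omega),\quad d_q(V_i\,|\,X_{-j},\Omega)
\]
have one common value $e(q)$, and $e(q)\ge|q|/2$.
\end{lemma}
\begin{IEEEproof}
Conditioning on $\Omega$ and $q$ does not change the dimension of any function of $X$, so (\ref{tight}) still holds. Its last identity equates the second number with the third. The third equals the first because $h_{ij}$ is bounded below. Any two users interfere at a common receiver, so the value does not depend on $j$.

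Since $d_1(V_i)=1$, we have $d_q(V_i\,|\,\Omega)=|q|$. At level $q$, the vector $V_i$ is determined by $[X_i]_q$ and $X_{-i}$. Hence $d_q(V_i\,|\,[X_i]_q,\Omega)=d_q(V_i\,|\,X_i,\Omega)$, and
\[
|q|\le d_q(X_i\,|\,\Omega)+d_q(V_i\,|\,X_i,\Omega)=2e(q).
\]
\end{IEEEproof}

An \emph{input} is a vector distributed as one of the $X_j$. A single input $X'$ with $\iota(X';\Omega)=0$ can be completed to a tuple by independent inputs, so it too satisfies $d_q(X'\,|\,\Omega)\ge|q|/2$. Call inputs $X^1,\dots,X^s$ \emph{free over} $\Omega$ if $\iota(X^l;\Omega,X^1,\dots,X^{l-1})=0$ for each $l$.

\begin{lemma}\label{free}
Let $X^1,\dots,X^s$ be free over $\Omega$. Let $Q$ be a polynomial of fixed degree whose coefficients are vectors that are functions of $\Omega$, and let $\|Q\|_t$ be the largest absolute value of a coefficient at coordinate $t$. For every $\epsilon>0$,
\[
\Pr\{|Q(X^1,\dots,X^s)_t|<\delta^\epsilon\|Q\|_t\}\to0 .
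\]
In particular, a nonzero rational function over $\bbF$, evaluated at free inputs, is a unit.
\end{lemma}
\begin{IEEEproof}
By induction it suffices to treat $s=1$, with degree $m\ge1$ and $\epsilon\le1$. On the set $S$ of coordinates where the event occurs, $X^1_t$ lies within $O(\delta^{\epsilon/m})$ of one of at most $m$ complex roots. So $d_q(X^1\,|\,\Omega)=0$ for $q=(\epsilon/m)1_S$. Lemma~\ref{spread} gives $|q|=0$.
\end{IEEEproof}

Next we split the inputs into coarse and fine parts. Let $\Omega$ be independent of $X$, and let $b\le\frac12$ be a level that is a function of $\Omega$. Put
\[
U_j=[X_j]_b,\qquad W_j=X_j-U_j .
\]
The conditional law of $W_j$ is the \emph{fibre} of user $j$ at $U_j$. Fibres are measured at level $2b$, and a multiplier of a fibre matters only modulo $b$. In particular, the gains may be evaluated at $U$ or at $X$.

\begin{lemma}\label{fibre}
Given $U$ and $\Omega$, for distinct $i,j,k$,
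\[
h_{ij}W_j\sim h_{ik}W_k .
\]
If $b=\frac12$, then also $d(h_{ii}W_i+h_{ij}W_j)=d(W_i)+d(W_j)$.
\end{lemma}
\begin{IEEEproof}
By Taylor's formula,
\[
V_i\equiv F_i(U)+\sum_l h_{il}(U)W_l\md{2b}.
\]
Let $X_{-jk}$ denote $X$ without $X_j,X_k$, and omit $\Omega$. By Lemma~\ref{spread}, $d_q(V_i\,|\,X_{-jk})=e(q)$ for every $q$. Since $U$ determines $[V_i]_b$,
\begin{align*}
d(h_{ij}W_j+h_{ik}W_k\,|\,U)&=d_{2b}(V_i\,|\,U,X_{-jk})\\
&\le e(2b)-e(b).
\end{align*}
The right side is the dimension of each summand, which proves the first claim. If $b=\frac12$, then $[V_i]_1$ determines $X_i$ by (\ref{tight}). So, given $U$ and $X_{-ij}$, the sum $h_{ii}W_i+h_{ij}W_j$ determines $W_i$, and hence also $W_j$.
\end{IEEEproof}

\subsection{Holonomies and Good Multipliers}
A \emph{walk} of length $m\in\{2,3,4\}$ consists of users $j_0,j_1,\dots,j_m=j_0$, with consecutive users distinct, and receivers $i_s\notin\{j_{s-1},j_s\}$. Take $K$-tuples of indeterminates $x^1,\dots,x^m$. Identify $x^s_{j_s}$ with $x^{s+1}_{j_s}$, where $s$ is taken modulo $m$, and keep all other indeterminates distinct. The \emph{holonomy} of the walk is the rational function
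\[
\kappa=\prod_{s=1}^m\frac{h_{i_sj_{s-1}}(x^s)}{h_{i_sj_s}(x^s)} .
\]
Call user $j$ \emph{curved} if some holonomy depends on one of the indeterminates $x^s_j$. There are finitely many walks, so we may assume that this dependence is the same for all $n$.

\begin{lemma}\label{curv}
There are rational functions $a_j(x_j)$ over $\bbF$, without zeros or poles in $[0,1]$, such that for distinct $i,j,k$ the ratio $(h_{ij}/a_j)/(h_{ik}/a_k)$ involves only the variables of curved users. In particular, some user is curved.
\end{lemma}
\begin{IEEEproof}
Put $\rho_{ijk}=h_{ij}/h_{ik}$, and put $a_j=1$ for curved $j$. Let $l$ be a user that is not curved. The walk $j,k,j$ through receiver $i$ shows that $\rho_{ijk}$ does not involve $x_l$ when $l\notin\{j,k\}$.

Now take two ratios $\rho_{ilk}$ and $\rho_{i'lk'}$. Go from $l$ to $k'$ through receiver $i'$, then to $k$ in one or two steps, and then back to $l$ through receiver $i$. The first and last steps share only the variable $u$ of user $l$, which occurs in no other step. So $\rho_{i'lk'}(u,w')/\rho_{ilk}(u,w)$ does not depend on $u$, where $w,w'$ are separate sets of the remaining variables. We may therefore take $a_l(u)=\rho_{ilk}(u,0)$.

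If no user were curved, the channel would be flat.
\end{IEEEproof}

For each curved user $j$, fix a holonomy $\kappa_j(u;\theta)$ that depends on a variable $u$ of that user. For the other variables $\theta$ substitute independent inputs of the corresponding users, once and for all. Fix one curved user $l$. A \emph{sample} is a vector $T=\kappa_l(X';\theta)$, where $X'$ is a new independent input of user $l$.

By Lemma~\ref{free}, the derivative $\kappa_l'(X';\theta)$ is a unit. A polynomial $f$ of degree $m$ has a root within $m|f(x)/f'(x)|$ of any point $x$. Apply this at $x=X'_t$ to the numerator of $\kappa_l-[T]_p$, taken at coordinate $t$. It follows that $[T]_p$ and $\theta$ determine $[X']_p$. Hence
\begin{equation}\label{Tdim}
d_p(T\,|\,\Omega)=d_p(X'\,|\,\Omega)\ge|p|/2
\end{equation}
whenever $\Omega$ contains $\theta$ and $p$ and is independent of $X'$.

Let $b\le\frac12$ be a constant. Let $U^0$ be the coarse part of an input of user $1$, independent of $\theta$. The letters $A,A',A''$ denote fresh independent draws from the fibre at $U^0$. Dimensions involving them are conditional on $U^0$ and on all multipliers. Call a moderate vector $\alpha$ \emph{good} if $A\succeq\alpha A'$. This property depends only on the joint law of $\alpha$ and $U^0$.

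\begin{lemma}\label{ring}
The good vectors form a ring that contains the integers and the inverses of its units. Every holonomy, evaluated at independent inputs that are independent of $U^0$, is good. If $b=\frac12$, and $G$ is one of the $G_i$ evaluated at an input tuple independent of $U^0$, then
\begin{equation}\label{direct}
d(A+GA')=2d(A).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Lemma~\ref{fibre} and transitivity give $A\sim A'$, so $1$ is good. By (\ref{S2}), $d(A-A')+d(A)\le2d(A+A'')$, so $-1$ is good. If $\alpha,\beta$ are good, then $A\succeq\alpha A'\succeq\alpha\beta A''$, so $\alpha\beta$ is good. By (\ref{S2}) and then (\ref{S1}),
\begin{multline*}
d(A+(\alpha+\beta)A')+d(A)\\
\le d(A+\alpha A'+A'')+d(A''-\beta A')=2d(A),
\end{multline*}
so $\alpha+\beta$ is good. If $\alpha$ is a good unit, then $A\sim\alpha A'$, and $1/\alpha$ is good.

Applying Lemma~\ref{fibre} along a walk gives $\kappa W\sim W$ for the fibre $W$ at its start. One or two further steps, with new inputs, show that $W$ is equivalent to a unit multiple of $A$. Hence $\kappa$ is good.

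Finally, $W_j\sim(h_{ki}/h_{kj})W_i$. The second part of Lemma~\ref{fibre} then gives $d(G_iW_i+W_i')=2d(W_i)$, where $W_i'$ is a second draw. As $W_i$ is equivalent to a unit multiple of $A$, this is (\ref{direct}).
\end{IEEEproof}

The next lemma is our form of the pigeonhole principle.

\begin{lemma}\label{divide}
Let $\Omega$ contain $U^0$, $\theta$, a level $p$ and a moderate vector $\xi$. Let $S$ be moderate with $d_p(S\,|\,\Omega)=|p|$. Then
\[
\xi\equiv(S'-S)/\gamma\md p,
\]
where $\gamma$ is a good unit, and $S'$ has the same joint law with $\Omega$ as $S$.
\end{lemma}
\begin{IEEEproof}
Let $T=\kappa_l(X';\theta)$ be a new sample. Let $(S',X'')$ be a conditionally independent copy of $(S,X')$ given $\Omega$ and $[S+\xi T]_p$. Put $\gamma=T-\kappa_l(X'';\theta)$. Then $\gamma$ is good and $\xi\gamma\equiv S'-S$. Since $S$ already has full dimension, $\iota(X';[S+\xi T]_p\,|\,\Omega)=0$. So $\theta,X',X''$ are free, and $\gamma$ is a unit by Lemma~\ref{free}.
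\end{IEEEproof}

\begin{lemma}\label{bottom}
For $b=\frac12$ we have $d(A)>0$.
\end{lemma}
\begin{IEEEproof}
Suppose not. Then $e(\frac12)=e(1)=\frac12$, so $e(q)=\min(q,\frac12)$ for constant $q$. Pass to $b=\frac13$. The new fibre $A$ has dimension $\frac16$, and it is determined by $[A]_{1/2}$.

By (\ref{Tdim}), a sample has full dimension at level $\frac13$. Lemma~\ref{divide}, with a sample as $S$, shows that the scalar $\delta^{1/6}$ is good. On the other hand, $A+\delta^{1/6}A'$ at level $\frac12$ determines $[A]_{1/2}$, and hence $A$. At level $\frac23$ it then determines $[A']_{1/2}$. So its dimension is $\frac13>d(A)$, a contradiction.
\end{IEEEproof}

\subsection{The Involution}
In this subsection $b=\frac12$, so $A$ is measured at level $1$.

Consider the levels $q$, conditionally independent of $A$ given $U^0$, for which $d_q(A\,|\,U^0)=0$. The constant $\frac12$ is one of them, and the maximum of two of them is another. By a diagonal argument there is one, $q\ge\frac12$, for which $|q|$ is largest. Every other one exceeds it by at most $o(1)$ in probability. Put $p=1-q\le\frac12$. Lemma~\ref{bottom} gives $|p|>0$.

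For a moderate multiplier $\xi$, let $v_t$ be $\log|\xi_t|/\log\delta$, clipped to $[0,1]$. Then $d_1(\xi A)=d_{1-v}(A)$. Therefore
\begin{equation}\label{ann}
d(\xi A)=0\iff\xi\equiv0\md p .
\end{equation}
In particular, goodness depends only on the class modulo $p$. Let $\cO$ be the ring of moderate vectors modulo $p$, and let $\cR$ be its subring of good vectors.

\begin{lemma}\label{split}
For any $G$ as in Lemma~\ref{ring}, we have $\cO=\cR\oplus\cR G$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\alpha+\beta G=0$ in $\cO$, with $\alpha,\beta$ good. Put $B=\beta GA''$. Then $A\succeq B$ because $\beta G$ is good, and $GA'\succeq B$ because $\beta$ is good. By (\ref{S1}),
\[
d(B+A+GA')+d(B)\le2d(A).
\]
Now (\ref{direct}) gives $d(B)=0$, and (\ref{ann}) gives $\beta=0$. So the sum is direct.

Let $\xi\in\cO$ and $\Omega=(U^0,\theta,p,G,\xi)$. Let $T_1,T_2$ be new samples and put $S=T_1+GT_2$. Two conditionally independent copies of $(T_1,T_2)$, given $\Omega$ and $[S]_p$, are good. By directness they agree in $\cO$. So $[S]_p$ and $\Omega$ determine $T_1$ and $T_2$, and (\ref{Tdim}) gives $d_p(S\,|\,\Omega)=|p|$. Lemma~\ref{divide} applies, and we may copy $T_1,T_2$ along with $S$. It gives $\xi\in\cR+\cR G$.
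\end{IEEEproof}

Fix one such $G$, and call $(U^0,\theta,p,G)$ the \emph{base}. Write $G^2=g_0+g_1G$ with $g_0,g_1\in\cR$, and put $\zeta=G-g_1/2$. Then $\cO=\cR\oplus\cR\zeta$ and $\zeta^2\in\cR$. So
\[
\overline{\alpha+\beta\zeta}=\alpha-\beta\zeta\qquad(\alpha,\beta\in\cR)
\]
defines a ring involution of $\cO$, whose fixed ring is $\cR$.

Two versions of $(\alpha,\beta)$ that are conditionally independent given $[\xi]_p$ and the base agree in $\cO$, by directness. Fix the extra randomness in one of them at a typical value. This shows that we may take $\bar\xi$ to be a function of $[\xi]_p$ and the base.

Order $\cO$ by declaring $\xi\ge0$ when the negative part of $\xi$ is zero in $\cO$.

\begin{lemma}\label{invol}
The involution preserves order and fixes every scalar in $\bbF$. For every $G'$ as in Lemma~\ref{ring}, the element $G'-\overline{G'}$ is invertible in $\cO$. So is $\zeta$.
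\end{lemma}
\begin{IEEEproof}
The nonnegative elements are the squares, so order is preserved. From $|\zeta|\ge\pm\zeta$ we get $\overline{|\zeta|}\ge\mp\zeta$, that is, $\overline{|\zeta|}\ge|\zeta|$. Applying the involution gives the reverse inequality, so $|\zeta|\in\cR$. Write $\operatorname{sign}\zeta=\alpha+\beta\zeta$ and multiply by $|\zeta|$. Directness gives $|\zeta|\beta=1$, so $\zeta$ is invertible. By Lemma~\ref{split}, $\zeta=\alpha'+\beta'G'$ with $\alpha',\beta'\in\cR$. Hence $2\zeta=\beta'(G'-\overline{G'})$, and $G'-\overline{G'}$ is invertible.

It remains to treat scalars. Let $s$ be uniform on $[0,1)$ and independent of the base, and regard it as a vector with equal entries. Put $f(s)=s-\bar s$, a function of $s$ and the base. Let $s_1,\dots,s_m$ be independent copies of $s$, let $\varepsilon_1,\dots,\varepsilon_m$ be independent random signs, and let $s_0$ be the fractional part of $\sum_r\varepsilon_rs_r$. Then $s_0$ is uniform as well. Bounded integers are good, so
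\begin{equation}\label{cauchy}
f(s_0)\equiv\sum_{r=1}^m\varepsilon_rf(s_r)\md p .
\end{equation}

Fix $\epsilon>0$ and $0<\eta\le\frac12$. Given $t$ and the base, let $\tau$ be a quantile such that $|f(s)_t|\ge\tau$ with probability at least $\eta$, and $|f(s)_t|\le\tau$ with probability at least $1-\eta$. Suppose that $\tau\ge\delta^{p_t-\epsilon}$.

We use the inequality of Erd\H{o}s \cite{erdos}: a random signed sum in which $r$ terms have absolute value at least $\tau$ lies in $[-2\tau,2\tau]$ with probability $O(r^{-1/2})$. So, for $m$ large in terms of $\eta$, the right side of (\ref{cauchy}) lies in $[-2\tau,2\tau]$ with probability at most $\frac14$. The left side lies in $[-\tau,\tau]$ with probability at least $\frac12$. The two sides therefore differ by more than $\delta^{p_t-\epsilon}$ with conditional probability at least $\frac14$.

By (\ref{cauchy}), it follows that $\Pr\{\tau\ge\delta^{p_t-\epsilon}\}\to0$. Since $\eta$ and $\epsilon$ are arbitrary, $f(s)=0$ in $\cO$, and $s$ is good. A fixed scalar $a\in[0,1)$ differs by an integer from the difference of two uniform scalars, namely the fractional part of $s+a$ and $s$ itself. So $a$ is good. Changes of sign and inversion give all of $\bbF$.
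\end{IEEEproof}

Thus the involution commutes with every polynomial over $\bbF$. In particular, $\overline{h_{ij}(X)}=h_{ij}(\bar X)$. The vector $\bar X_j$ will play the role of $\sigma_j(X_j)$, and we now look for the derivative of $\sigma_j$.

\subsection{Slopes}
From now on $b=p/2$, and $X$ is a new input tuple, independent of the base, with coarse and fine parts $U_j,W_j$ at level $b$. The ring $\cO$ and its involution are unchanged. We have $\xi\equiv0\md b$ if and only if $\xi^2=0$ in $\cO$. So the involution preserves congruence modulo $b$.

If $\alpha,\beta\in\cR$ and $\alpha+\beta\zeta\equiv0\md b$, then $2\beta\zeta\equiv0$, and so $\alpha\equiv\beta\equiv0\md b$. As in Lemma~\ref{split}, at level $b$ the vector $T_1+\zeta T_2$ then determines the two samples, given the base. Hence $2d_b(T\,|\,\text{base})\le|b|$. By (\ref{Tdim}) and Lemma~\ref{spread},
\begin{equation}\label{half}
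d_b(X_j\,|\,\text{base})=|b|/2\quad\text{for all }j .
\end{equation}

Let $\Omega$ contain the base and be independent of $X_j$. A moderate function $s$ of $(U_j,\Omega)$ is a \emph{slope} of user $j$ if
\[
d_p(\bar W_j-sW_j\,|\,U_j,\Omega)=0 .
\]
Only the class of $s$ modulo $b$ matters, so slopes may be written in terms of $X$ in place of $U$.

\begin{lemma}\label{slope}
\begin{enumerate}
\item Two slopes of the same user agree modulo $b$.
\item A curved user $j$ has the slope $\kappa_j'(X_j;\theta)/\kappa_j'(\bar X_j;\bar\theta)$.
\item Let $i,j,k$ be distinct, and let $s$ be a slope of user $j$ with $\Omega$ independent of $X_k$. Then
\[
s'=s\,\frac{h_{ij}(\bar X)}{h_{ij}(X)}\cdot\frac{h_{ik}(X)}{h_{ik}(\bar X)}
\]
is a slope of user $k$, given $\Omega$ and the other coarse parts.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Let $\xi$ be the difference of the slopes, so that $d_p(\xi W_j\,|\,U_j,\Omega)=0$. Define $v$ from $\xi$ as before, and put $q=\max(b,p-v)$. By Lemma~\ref{spread} and (\ref{half}),
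\[
0=d_q(X_j\,|\,U_j,\Omega)\ge(|q|-|b|)/2 .
\]
So $|q|=|b|$, which means that $\xi\equiv0\md b$.

2) Omit $\theta$. Since $W_j^2=0$ in $\cO$,
\[
\kappa_j(X_j)=\kappa_j(U_j)+\kappa_j'(U_j)W_j .
\]
The left side is good, so the right side equals its image under the involution. The element $\kappa_j'(U_j)$ is invertible, because it differs from the unit $\kappa_j'(X_j)$ by a nilpotent element. Therefore
\[
\bar W_j-\Big(\kappa_j'(U_j)\big/\,\overline{\kappa_j'(U_j)}\Big)W_j
\]
is a function of $U_j$ and the base.

3) Condition on $U$ and $\Omega$, and evaluate the gains at $U$. Put $V=h_{ij}W_j+h_{ik}W_k$ and $\nu=s\,\overline{h_{ij}}/h_{ij}$. Then
\[
\bar V-\nu V=\overline{h_{ij}}(\bar W_j-sW_j)+\overline{h_{ik}}(\bar W_k-s'W_k).
\]
The first term on the right has dimension zero. So $\bar W_k-s'W_k$ is determined by $V$, and it is also determined by $W_k$. Its dimension is at most $\iota(W_k;V)$, which is zero by Lemma~\ref{fibre}.
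\end{IEEEproof}

Let $X^*$ be one more independent input tuple. For a user $j$ that is not curved, apply part 3) to the tuple $(X_j,X^*_{-j})$, starting from the curved user $l$. By Lemma~\ref{curv}, the resulting slope has the form $c_ja_j(X_j)/a_j(\bar X_j)$, where $c_j$ is invertible and is a function of $X^*$ and the base. Put
\[
\big(\lambda_j(u),\tilde\lambda_j(u)\big)=
\begin{cases}
\big(\kappa_j'(u;\theta),\ \kappa_j'(u;\bar\theta)\big),&j\text{ curved},\\
\big(c_ja_j(u),\ a_j(u)\big),&\text{otherwise},
\end{cases}
\]
and
\[
\nu_{ij}(u,\tilde u)=\frac{\lambda_j(u_j)\,h_{ij}(\tilde u)}{\tilde\lambda_j(\tilde u_j)\,h_{ij}(u)} .
\]
Every user $j$ now has the slope $\lambda_j(X_j)/\tilde\lambda_j(\bar X_j)$. At $(u,\tilde u)=(X,\bar X)$, the following hold modulo $b$:
\begin{align}
\kappa_j(\tilde u_j;\bar\theta)&=\kappa_j(u_j;\theta)&&(j\text{ curved}),\label{E1}\\
\nu_{ij}(u,\tilde u)&=\nu_{ik}(u,\tilde u)&&(i,j,k\text{ distinct}).\label{E2}
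\end{align}
Indeed, (\ref{E1}) says that $\kappa_j(X_j;\theta)$ is good, and (\ref{E2}) follows from parts 3) and 1) of Lemma~\ref{slope}. The computation behind (\ref{sep}) gives $\nu_{ii}/\nu_{ij}=\overline{G_i(X)}/G_i(X)$. So, by Lemma~\ref{invol}, $\nu_{ii}-\nu_{ij}$ is invertible modulo $b$ for $j\neq i$. Finally, $X_j(1-X_j)$ is a nonnegative unit. Hence $\bar X_j(1-\bar X_j)$ is nonnegative and invertible in $\cO$.

\subsection{Construction of the Mirror}
It remains to turn these congruences into exact statements about real numbers. Write $\Theta=(\theta,\bar\theta,(c_j))$. The inputs $X_1,\dots,X_K$ are free over $\Theta$.

Since $|b|>0$, there is $\eta>0$ with $\lim\Pr\{b_t\ge\eta\}>0$. Consider the following conditions on an outcome and a coordinate $t$:
\begin{itemize}
\item the bounds defining the finitely many statements of moderateness, congruence, invertibility and order used above;
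\item the lower bound of Lemma~\ref{free}, for every polynomial in $X$ with coefficients in $\bbF[\Theta]$.
\end{itemize}
With $\epsilon$ ranging over $1,\frac12,\frac13,\dots$, these are countably many conditions, and each has probability tending to one. By a diagonal argument we can choose, for each $n$, one outcome and one coordinate with $b_t\ge\eta$, in such a way that each condition holds along the ultrafilter. Every vector under consideration then becomes an element of $\bbR^*$.

The elements of $\bbR^*$ of size at most $\delta^{-o(1)}$ form a convex subring. Its maximal ideal consists of the elements of size at most $\delta^\epsilon$ for some $\epsilon>0$. The residue field $\bbK$ is real closed, as is the residue field of any convex subring of a real closed field. By the choice of $\delta_n$, it contains $\bbF$ as an ordered subfield.

Let $x,\tilde x\in\bbK^K$ be the residues of $X,\bar X$, and keep the name $\Theta$ for its residue. Then the following statements hold in $\bbK$.
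\begin{enumerate}
\item[(a)] All $x_j$ and $\tilde x_j$ lie in $(0,1)$. At $(x,\tilde x)$, equations (\ref{E1}) hold, all $\lambda_j$, $\tilde\lambda_j$ and denominators are nonzero, and $\nu_{ii}\ne\nu_{ij}$ for $j\neq i$.
\item[(b)] Equations (\ref{E2}) hold at $(x,\tilde x)$, and the $x_j$ are algebraically independent over $\bbF(\Theta)$.
\end{enumerate}

By Lemma~\ref{curv}, the ratios $\nu_{ij}/\nu_{ik}$ in (\ref{E2}) involve only the variables of curved users. Let $J$ be the number of curved users, and consider the variety defined by (\ref{E1}) in their $2J$ variables. Since $\tilde\lambda_j(\tilde x_j)\ne0$, it is smooth of dimension $J$ at our point. By (b), this point has transcendence degree $J$ over $\bbF(\Theta)$. It is therefore a generic point of the unique component through it, and (\ref{E2}) holds on that component. This proves:
\begin{enumerate}
\item[(c)] There is $r>0$ such that every solution $(u,\tilde u)$ of (\ref{E1}) within distance $r$ of $(x,\tilde x)$ satisfies (\ref{E2}).
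\end{enumerate}

The existence of $\Theta,x,\tilde x$ satisfying (a) and (c) is a first-order statement about the coefficients of $F$ in the language of ordered fields. By the Tarski--Seidenberg theorem \cite{bcr}, it is equivalent, in every real closed field, to a condition on the signs of finitely many polynomials in those coefficients. It holds in $\bbK$, so it holds in $\bbR^*$. Hence it holds over $\bbR$ for some channel $F^{(n)}$.

For this channel, take real $\Theta,x,\tilde x$ satisfying (a) and (c), and solve
\[
\tilde\lambda_j(\sigma_j(u))\,\sigma_j'(u)=\lambda_j(u),\qquad\sigma_j(x_j)=\tilde x_j,
\]
near $x_j$. The solutions are analytic and have nonvanishing derivatives. For curved $j$, the differential equation says that $\kappa_j(\sigma_j(u);\bar\theta)-\kappa_j(u;\theta)$ is constant, so (\ref{E1}) persists. The functions (\ref{nu}) are exactly $\nu_{ij}(u,\sigma u)$. By (c) they agree for all $j\ne i$, and by (a) they differ from $\nu_{ii}$ near $x$.

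So $F^{(n)}$ has a mirror. This contradiction proves Theorem~\ref{main}.\hfill$\blacksquare$

\end{document}
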